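\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\pt}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Generic regularity of the forced harmonic map flow]{Generic regularity of the forced harmonic map flow from closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The harmonic map flow from a surface to the two-sphere, and more generally the Landau-Lifshitz-Gilbert equation, can become singular in finite time. Such singularities are expected to be non-generic. We prove this when the parameter is the applied field, measured in the scale invariant $L^2$-norm: for every smooth initial map and every finite time, an open and dense set of fields produces no singularity. In particular, an arbitrarily $L^2$-small smooth field keeps the solution smooth forever. There is no assumption on symmetry, on the energy, or on the way in which the unperturbed solution blows up. For the harmonic map flow, the result holds for all closed two-dimensional targets and all closed homogeneous targets. It fails for every metric on a certain closed three-manifold.
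\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
The harmonic map flow of Eells-Sampson \cite{ES} deforms a map along the negative gradient of its Dirichlet energy. With target $S^2$ and an additional precession term, it becomes the Landau-Lifshitz-Gilbert equation of ferromagnetism. On a surface, both equations are critical. Struwe \cite{St} and Guo-Hong \cite{GH} constructed global weak solutions which are smooth except at finitely many points, where the harmonic spheres of Sacks-Uhlenbeck \cite{SU} split off. That such points do occur was shown by Chang-Ding-Ye \cite{CDY} for the harmonic map flow and by Wei-Zhang-Zhou \cite{WZZ} in the presence of precession. At a singular time the solution loses energy, and it can leave its homotopy class.

A basic question is whether this happens generically. For corotational maps into $S^2$, blow-up is stable \cite{CDY,RS}, and corotational noise even produces it with positive probability \cite{Ho}. On the other hand, van den Berg-Williams \cite{BW} found by formal asymptotics and numerics that a bubble which is free to rotate turns around instead of collapsing, and they concluded that blow-up should be non-generic. In agreement with this, the stability proved by D\'avila-del Pino-Wei \cite{DPW} for their one-bubble solutions is of codimension one. The effect of a control on blow-up was recently studied by Xiang \cite{Xi} for symmetric maps from the disc. All these works concern symmetric solutions or a prescribed blow-up profile. An arbitrary singularity may involve several bubbles of both orientations, collapsing at unknown rates. Moreover, every harmonic sphere in $S^2$ minimizes the energy in its homotopy class, so no bubble can be removed by pushing it in an unstable direction.

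Genericity can refer to the initial value or to an external force. The second formulation was studied by Fursikov \cite{Fu} for the three-dimensional Navier-Stokes equations. He proved that the forces giving a regular solution are dense, in topologies weaker than the scale invariant ones. In this paper, we solve this problem for the harmonic map flow and the Landau-Lifshitz-Gilbert equation into $S^2$, and we do so in the scale invariant topology.

Let $M$ be a closed connected Riemannian surface and $N\subset\R^L$ a closed connected Riemannian manifold, isometrically embedded. Denote by $P_y$ the orthogonal projection onto $T_yN$, and by
\[
E(u)=\frac12\int_M|du|^2,\qquad \tau(u)=P_u\Delta u
\]
the energy and the tension field of $u:M\to N$. Given a field $f:M\times(0,T)\to\R^L$, we consider
\begin{equation}\label{flow}
\pt_tu=B_u\big(\tau(u)+P_uf\big),\qquad u(\cdot,0)=u_0.
\end{equation}
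For a general target, $B_y$ is the identity and we put $\beta=0$. When $N$ is the unit sphere in $\R^3$, we allow
\[
B_y\xi=\xi+\beta\,y\times\xi,\qquad\beta\in\R.
\]
Then \eqref{flow} is the Landau-Lifshitz-Gilbert equation with applied magnetic field $f$. The natural space for $f$ is $L^2(M\times(0,T))$. Its norm appears in the energy inequality, and it is invariant under the scaling $f\mapsto\lambda^2f(\lambda x,\lambda^2t)$ of the equation.

By a \emph{strong solution} on $[0,T]$ we mean an $N$-valued map
\[
u\in L^2(0,T;H^2(M,\R^L))\cap H^1(0,T;L^2(M,\R^L))
\]
which satisfies \eqref{flow} almost everywhere. Such a map belongs to $C([0,T];H^1)$. Hence it develops no bubbles, its energy is continuous, and its homotopy class is constant.

We identify $S^2$ with $\C\cup\{\infty\}$. Our only assumption on the target is that its harmonic spheres can be moved around:

\medskip\noindent
(M) \ For every harmonic map $\omega:S^2\to N$ and every smooth curve $p:[a,b]\to N$ with $p(a)=\omega(\infty)$, there is a smooth family of harmonic maps $\omega_t:S^2\to N$ with $\omega_a=\omega$ and $\omega_t(\infty)=p(t)$.

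\medskip\noindent
By Lemma \ref{movable} below, (M) holds if $N$ is a surface with an arbitrary metric, and also if $N$ is homogeneous.

\begin{thm}\label{main}
Suppose $N$ satisfies {\rm (M)}. For every $T\in(0,\infty)$, there is an open and dense subset $\mathcal G_T$ of $H^1(M,N)\times L^2(M\times(0,T),\R^L)$ with the following properties.
\begin{itemize}
\item[(1)] If $(u_0,f)\in\mathcal G_T$, then \eqref{flow} has a unique strong solution on $[0,T]$. It is smooth if $u_0$ is smooth and $f$ is smooth on $M\times[0,T]$.
\item[(2)] For every smooth $u_0$, the set $\{f:(u_0,f)\in\mathcal G_T\}$ is open and dense in $L^2$.
\end{itemize}
\end{thm}

On the infinite time interval, this gives:

\begin{cor}\label{global}
Suppose $N$ satisfies {\rm (M)}, and let $u_0:M\to N$ be smooth.
\begin{itemize}
\item[(1)] For a residual set of $f\in L^2(M\times(0,\infty),\R^L)$, the problem \eqref{flow} has a strong solution on every finite interval.
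\item[(2)] For every smooth field $f_0$ on $M\times[0,\infty)$ and every $\ve>0$, there is a smooth field $f$ with $\|f-f_0\|_{L^2(M\times(0,\infty))}<\ve$ for which \eqref{flow} has a smooth solution on $M\times[0,\infty)$.
\end{itemize}
\end{cor}

Taking $f_0=0$, we see that every finite time singularity of the unforced flow into $S^2$ can be prevented by an arbitrarily small field. Some assumption on the target is needed as soon as its dimension is three.

\begin{thm}\label{negative}
Let $M=S^2$, and let $N=(S^2\times S^1)\#(S^2\times S^1)$ carry any Riemannian metric. For every $\Lambda>0$, there are a smooth map $u_0$ and a time $T<\infty$ such that \eqref{flow} has no strong solution on $[0,T]$ for any $f$ with $\|f\|_{L^2(M\times(0,T))}\leq\Lambda$.
\end{thm}

Let us describe the proof of Theorem \ref{main}. Any path of maps solves \eqref{flow} for some field, so the task is to find a regular path whose field is close to a given one. Shortly before a singularity, we select one bubble and separate it from the rest of the map. The rest has less energy by a definite amount, and by induction it can be continued up to time $T$. Only when this continuation is known do we choose the size of the selected bubble. We shrink it to that size, at a cost which is small uniformly in the size, and then we carry it along at a fixed point of $M$. Carrying is cheap because a logarithmic cut-off makes a map constant near a point with a small change in $H^2$. Since only one bubble is treated at a time, no description of the whole singularity is needed.

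The extraction of the bubble is the standard one of \cite{SU,St}. The role of exponentially small bubbles for maps with small tension in $L^2$ is known from Topping's repulsion estimates \cite{To}. Theorem \ref{negative} rests on the theorem of Qing-Tian \cite{QT} that the bubble trees of such maps are connected.

\begin{rmk}
The fields that we construct are concentrated, and the solutions have very large gradients. We do not obtain density in $L^p$ for any $p>2$. We also do not prove that a generic initial map is regular for the fixed field $f=0$. That form of the prediction in \cite{BW} is left open here.
\end{rmk}

Here is the plan of the paper. Section 2 collects the basic properties of \eqref{flow}. Section 3 shows that regular solutions persist under small perturbations of the data. In Section 4, we separate a bubble and shrink it. In Section 5, we prove Theorem \ref{main} and Corollary \ref{global}, and in Section 6, Theorem \ref{negative}.

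\section{The equation and its bubbles}
\subsection{Strong solutions}
We write $\|\cdot\|_q$ for the norm of $L^q(M)$, $D_r$ for the disc $\{|z|<r\}$, and $\Pi$ for the nearest point projection from a tubular neighborhood onto $N$. For $u\in H^2(M,N)$, we have
\[
\tau(u)=\Delta u+A(u)(du,du),
\]
where $A(y)$ is, up to sign, the second fundamental form of $N$. We extend it to a bilinear form on $\R^L$ by means of $P_y$. The matrix $B_y$ is the identity plus a skew-symmetric matrix, and it preserves $T_yN$. Thus
\begin{equation}\label{B}
\langle B_y\xi,\xi\rangle=|\xi|^2,\qquad|\xi|^2\leq|B_y\xi|^2\leq(1+\beta^2)|\xi|^2\qquad\text{for }\xi\in\R^L.
\end{equation}
On the unit sphere, $A(u)(du,du)=|du|^2u$ and $u\times\Delta u={\rm div}(u\times\nabla u)$. So in all cases $B_u\Delta u={\rm div}(B_u\nabla u)$, and \eqref{flow} reads
\begin{equation}\label{extrinsic}
\pt_tu=B_u\Delta u+A(u)(du,du)+B_uP_uf.
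\end{equation}

For a strong solution, $E(u(t))$ is absolutely continuous with derivative $-\int_M\langle\tau(u),\pt_tu\rangle$. With $\kappa=(1+\beta^2)/2$, we get from \eqref{B}
\begin{equation}\label{energy}
E(u(b))+\frac12\int_a^b\|\tau(u)\|_2^2\,dt\leq E(u(a))+\kappa\int_a^b\|f\|_2^2\,dt.
\end{equation}
We shall also use the Ladyzhenskaya inequality
\begin{equation}\label{lady}
\|w\|_4^2\leq C\|w\|_2\|w\|_{H^1}.
\end{equation}

\begin{lem}\label{unique}
For given $u_0\in H^1(M,N)$ and $f\in L^2$, there is at most one strong solution.
\end{lem}
\begin{proof}
Let $u,v$ be two of them. Put $w=u-v$ and $h=|du|^2+|dv|^2+|f|$. By \eqref{lady}, $h\in L^2(M\times(0,T))$. We subtract the equations \eqref{extrinsic}, written in divergence form, and test with $w$. By \eqref{B} and Young's inequality,
\[
\frac{d}{dt}\|w\|_2^2+\|dw\|_2^2\leq C\int_Mh|w|^2\leq C\|h\|_2\|w\|_2\|w\|_{H^1}.
\]
Hence $\frac{d}{dt}\|w\|_2^2\leq C(1+\|h\|_2^2)\|w\|_2^2$, and $w=0$ by Gronwall's inequality.
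\end{proof}

\subsection{Harmonic spheres}
We recall two theorems of Sacks-Uhlenbeck \cite{SU}. A harmonic map $\C\to N$ of finite energy extends to a smooth harmonic map $S^2\to N$. Moreover, there is $\ve_N>0$ such that every non-constant harmonic map $S^2\to N$ has energy at least $\ve_N$.

\begin{lem}\label{movable}
Condition {\rm (M)} holds if $N$ is homogeneous or if $\dim N=2$.
\end{lem}
\begin{proof}
If $N$ is homogeneous, $g\mapsto g(p(a))$ is a smooth fibre bundle from the isometry group onto $N$. Lift $p$ to a smooth curve $g_t$ with $g_a={\rm id}$, and put $\omega_t=g_t\circ\omega$.

Let $\dim N=2$. For constant $\omega$ we take $\omega_t\equiv p(t)$. Otherwise, lift $\omega$ to a map $\tilde\omega$ into the universal cover $\tilde N$. A harmonic sphere is weakly conformal, so $\tilde\omega$ is holomorphic or anti-holomorphic, and $\tilde N$ is conformally the Riemann sphere. Lift $p$ to a curve $\tilde p$ starting at $\tilde\omega(\infty)$, and choose a smooth curve of M\"obius transformations $g_t$ with $g_a={\rm id}$ and $g_t(\tilde p(a))=\tilde p(t)$. The maps $g_t\circ\tilde\omega$ are holomorphic or anti-holomorphic, hence harmonic. Their projections to $N$ form the required family.
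\end{proof}

\subsection{Smooth solutions}
Let $f$ be smooth. By \eqref{B}, the system \eqref{extrinsic} is strongly parabolic. A smooth initial map therefore has a smooth solution for a short time, see \cite[Chapter 15]{Ta}. The forcing term is tangent to $N$, so it does not affect the usual argument \cite{ES,GH} that the solution stays on $N$.

A bound for $|du|$ on a parabolic cylinder gives bounds for all derivatives of $u$ on a smaller cylinder with the same top. These depend only on that bound, $N$, $\beta$, the cylinders, and the $C^k$-bounds of $f$ and of the metric. Indeed, $\pt_tu$ is then a bounded function plus the divergence of a bounded function, so $u$ is H\"older continuous in space and time, and the Schauder theory for systems \cite{Sch} applies repeatedly. Consequently, a smooth solution on $[t_0,T_*)$ extends smoothly to $T_*$ unless $|du|$ is unbounded. In the latter case we say that it \emph{blows up} at $T_*$.

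\begin{lem}\label{bubble}
Let $f$ be smooth on $M\times[t_0,T_*]$, and let $u$ be a smooth solution on $[t_0,T_*)$ which blows up at $T_*$. Then there are times $t_n\to T_*$, points $x_n\to x_*$, scales $\lambda_n\to0$ and a non-constant harmonic sphere $\omega$ such that
\begin{equation}\label{smalltension}
\lambda_n\|\tau(u(t_n))\|_2\to0
\end{equation}
and
\begin{equation}\label{wn}
w_n(z):=u(x_n+\lambda_nz,t_n)\to\omega(z)\quad\text{in }C^\infty_{loc}(\C).
\end{equation}
Here we use an isothermal coordinate near $x_*$, in which the metric is $\rho^2|dz|^2$ with $\rho(x_*)=1$.
\end{lem}
\begin{proof}
Choose $(x_n,s_n)$ with
\[
\lambda_n^{-1}:=|du|(x_n,s_n)=\max_{M\times[t_0,s_n]}|du|\to\infty.
\]
Then $s_n\to T_*$, and we may assume $x_n\to x_*$. The maps
\[
u_n(z,s)=u(x_n+\lambda_nz,s_n+\lambda_n^2s),\qquad-2\leq s\leq0,
\]
have bounded gradients. They solve \eqref{extrinsic} for metrics tending to the Euclidean one and fields tending to zero, locally smoothly. So a subsequence converges in $C^\infty_{loc}(\C\times[-1,0])$. By \eqref{energy}, both $\tau(u)$ and $\pt_tu$ belong to $L^2(M\times(t_0,T_*))$, and therefore
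\begin{equation}\label{tail}
\int_{s_n-\lambda_n^2}^{s_n}\big(\|\pt_tu\|_2^2+\|\tau(u)\|_2^2\big)\,dt\to0.
\end{equation}
This integral is scale invariant. Hence the limit is a harmonic map $\omega$ independent of $s$. It has finite energy and $|d\omega(0)|=1$. Finally, \eqref{tail} allows us to choose $t_n\in[s_n-\lambda_n^2,s_n]$ satisfying \eqref{smalltension}.
\end{proof}

\section{Stability of regular solutions}
In this section, we prove the openness needed for Theorem \ref{main}. Our reference solutions will be of the following kind.

\begin{defn}\label{path}
A path on $[a,b]$ is a continuous map $v:M\times[a,b]\to N$ which is smooth on $M\times[a_i,a_{i+1}]$ for some finite partition $a=a_0<\dots<a_m=b$. Given a smooth field $f_0$, the defect and the cost of $v$ are
\[
\mathcal R(v)=B_v^{-1}\pt_tv-\tau(v)-P_vf_0,\qquad\mathcal C(v)=\int_a^b\|\mathcal R(v)\|_2^2\,dt.
\]
\end{defn}

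The defect is bounded and tangent to $N$ along $v$. Thus $v$ solves the equation in \eqref{flow} with the field $f_0+\mathcal R(v)$. The cost is additive under concatenation, and by \eqref{B},
\begin{equation}\label{defect}
|\mathcal R(v)|^2\leq3\big(|\pt_tv|^2+|\tau(v)|^2+|f_0|^2\big).
\end{equation}

\begin{thm}\label{stable}
Let $v$ be a path on $[0,T]$ and $g=f_0+\mathcal R(v)$. There is $\delta>0$ such that \eqref{flow} has a strong solution on $[0,T]$ whenever $u_0\in H^1(M,N)$ and
\begin{equation}\label{close}
\|u_0-v(0)\|_{H^1}+\|f-g\|_{L^2(M\times(0,T))}<\delta.
\end{equation}
The solution is smooth if $u_0$ and $f$ are smooth.
\end{thm}
\begin{proof}
The constants in this proof depend on $v$, $g$ and $T$. Suppose first that $u_0$ and $f$ are smooth. Let $u$ be the smooth solution on its maximal interval in $[0,T]$, and put $w=u-v$. Since $dv$, $\Delta v$ and $g$ are bounded, \eqref{extrinsic} gives
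\[
\pt_tw=B_u\Delta w+G,\qquad|G|\leq C\big(|w|+|dw|+|dw|^2+|f-g|\big).
\]
We test with $w-\Delta w$ and use \eqref{B}. For $y(t)=\|w(t)\|_2^2+\|dw(t)\|_2^2$, we obtain
\[
y'+\|\Delta w\|_2^2\leq C\big(y+\|dw\|_4^4+\|f-g\|_2^2\big).
\]
By \eqref{lady} and the elliptic estimate, $\|dw\|_4^4\leq Cy(\|\Delta w\|_2^2+y)$. So there is $y_0\in(0,\ve_N)$ such that
\[
y'+\frac12\|\Delta w\|_2^2\leq C\big(y+\|f-g\|_2^2\big)
\]
as long as $y\leq y_0$. If $\delta$ is small, Gronwall's inequality and continuity show that
\begin{equation}\label{apriori}
y(t)+\int_0^t\|\Delta w\|_2^2\,dt'\leq C\delta^2<y_0
\end{equation}
on the whole interval of existence.

Suppose that $u$ blows up, and apply Lemma \ref{bubble}. For fixed $R$, the energy of $v(t_n)$ on the disc $x_n+D_{R\lambda_n}$ tends to zero. Since $\frac12|du|^2\leq|dv|^2+|dw|^2$, the energy of $\omega$ on $D_R$ is at most $y_0$. Letting $R\to\infty$ contradicts $E(\omega)\geq\ve_N$. Thus $u$ is smooth on $M\times[0,T]$.

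Now let $(u_0,f)$ be arbitrary data satisfying \eqref{close}. Smooth maps are dense in $H^1(M,N)$ by \cite{ScU}, so we can approximate $(u_0,f)$ by smooth data which still satisfy \eqref{close}. By \eqref{apriori} and \eqref{flow}, their solutions $u_k$ are bounded in $L^\infty H^1\cap L^2H^2\cap H^1L^2$. A subsequence converges to some $u$ weakly in the last two spaces, in $C([0,T];L^2)$, and almost everywhere. This suffices to pass to the limit in $\pt_tu_k=B_{u_k}P_{u_k}(\Delta u_k+f_k)$.
\end{proof}

\section{Separating and shrinking a bubble}
\subsection{Truncated bubbles}
Fix a smooth function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. Let $\omega$ be a harmonic sphere and $p=\omega(\infty)$. Since $\omega$ is smooth in the coordinate $1/z$,
\begin{equation}\label{decay}
|\nabla^j(\omega-p)(z)|\leq C(1+|z|)^{-1-j},\qquad j=0,1,2.
\end{equation}
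Hence there is $R_0\geq3$ such that, for $0<\mu\leq r/R_0$, the formula
\begin{equation}\label{Omega}
\Omega_{\mu,r}(z)=\Pi\Big(p+\chi(|z|/r)\big(\omega(z/\mu)-p\big)\Big)
\end{equation}
defines a smooth map $\C\to N$. It equals $\omega(z/\mu)$ on $D_{r/2}$ and $p$ outside $D_r$. If a smooth map $v$ equals $p$ on a coordinate disc $D_r$, we denote by $v\#\Omega_{\mu,r}$ the smooth map which equals $\Omega_{\mu,r}$ on that disc and $v$ elsewhere. Let $\tau_0$ be the tension field for the Euclidean metric.

\begin{lem}\label{truncated}
There is a constant $C$, depending only on $\omega$ and $N$, such that
\[
\int_\C|\tau_0(\Omega_{\mu,r})|^2\leq C\frac{\mu^2}{r^4},\qquad
\int_\C|\pt_\mu\Omega_{\mu,r}|^2\leq C\log\frac r\mu,\qquad
\int_\C|\pt_r\Omega_{\mu,r}|^2\leq C\frac{\mu^2}{r^2}.
\]
If $\omega_t$, $t\in[a,b]$, is a continuous and piecewise smooth family of harmonic spheres, then $R_0$ and $C$ can be chosen independent of $t$, and the corresponding maps $\Omega^t_{\mu,r}$ satisfy $|\pt_t\Omega^t_{\mu,r}|\leq C$.
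\end{lem}
\begin{proof}
Both $\tau_0(\Omega_{\mu,r})$ and $\pt_r\Omega_{\mu,r}$ vanish outside the annulus $r/2\leq|z|\leq r$. On this annulus, \eqref{decay} gives
\[
|\nabla^j(\Omega_{\mu,r}-p)|\leq C\mu r^{-1-j}\quad(j\leq2),\qquad|\pt_r\Omega_{\mu,r}|\leq C\mu r^{-2}.
\]
Since $|\tau_0(\Omega_{\mu,r})|\leq|\Delta\Omega_{\mu,r}|$, the first and the third estimates follow. For the second one, note that $\pt_\mu\Omega_{\mu,r}$ vanishes outside $D_r$ and that
\[
|\pt_\mu\Omega_{\mu,r}|\leq C\frac{|z|}{\mu^2}|\nabla\omega|(z/\mu)\leq\frac{C|z|}{\mu^2+|z|^2}.
\]
For a family, \eqref{decay} is uniform in $t$ and $\pt_t\omega_t$ is bounded on $S^2$. The last assertion then follows from \eqref{Omega}.
\end{proof}

\subsection{The cost of the separation}
From now on, $f_0$ is a fixed smooth field on $M\times[0,\infty)$, and costs are taken with respect to it. The order of the choices in the next theorem is important. The times $t_-,t_+$ and the map $v_+$ are fixed before $r$ and $\mu$.

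\begin{thm}\label{surgery}
Let $u$ be a smooth solution with field $f_0$ on $[t_0,T_*)$ which blows up at $T_*<\infty$, and let $\ve>0$. Then there are times $t_-\in(t_0,T_*)$ and $t_+>t_-$, an isothermal coordinate disc $D_{r_0}\subset M$, a harmonic sphere $\omega$ and a smooth map $v_+:M\to N$ with the following properties.
\begin{itemize}
\item[(1)] $v_+=\omega(\infty)$ on $D_{r_0}$, and $E(v_+)\leq E(u(t_-))-\ve_N/2$.
\item[(2)] For every $r\in(0,r_0]$ and all sufficiently small $\mu>0$, there is a path on $[t_-,t_+]$ from $u(t_-)$ to $v_+\#\Omega_{\mu,r}$ of cost less than $\ve$.
\end{itemize}
\end{thm}
\begin{proof}
Take $t_n,x_n,\lambda_n,w_n$ and $\omega$ from Lemma \ref{bubble}, and put $p=\omega(\infty)$. We shall first choose $R\geq R_0$ large and then $n$ large. The constants $C$ depend only on $\omega$ and $N$. We use the variables $(z,s)$ given by
\[
x=x_n+\lambda_nz,\qquad t=t_n+\lambda_n^2s.
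\]
Define
\[
v_n=\Pi\Big(p+\big(1-\chi(|z|/4R)\big)(w_n-p)\Big)\quad\text{on }D_{4R},
\]
and $v_n=u(t_n)$ on the rest of $M$. By \eqref{wn} and \eqref{decay}, this is a well-defined smooth map when $R$ and then $n$ are large. It equals $p$ on $D_{2R}$, so we can set $W_n=v_n\#\Omega_{1,R}$.

As $n\to\infty$, the maps $W_n$ converge smoothly on $\overline{D_{4R}}$ to the map $W$ obtained by replacing $w_n$ with $\omega$. We have $W=\omega$ on $D_{R/2}$. By \eqref{decay},
\begin{equation}\label{annulus}
|\nabla^j(\omega-p)|+|\nabla^j(W-p)|\leq CR^{-1-j}\quad\text{on }D_{4R}\setminus D_{R/2},\quad j\leq2.
\end{equation}
The map $v_n$ is constant on $D_R$ and equals $W_n$ outside. So the conformal invariance of the energy gives
\begin{equation}\label{drop}
\lim_{n\to\infty}\big(E(v_n)-E(u(t_n))\big)\leq CR^{-2}-\frac12\int_{D_{4R}}|\nabla\omega|^2.
\end{equation}
The right-hand side is less than $-\ve_N/2$ for large $R$.

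Let $0<r'\leq R$ and $0<\mu'\leq\min\{\frac12,r'/R_0\}$. We construct a path $U$ for $0\leq s\leq3R^2$ from $u(t_n)$ to $v_n\#\Omega_{\mu',r'}$. Outside $D_{4R}$, it equals $u(t_n)$ at all times. For $Z\subset D_{4R}\times[0,3R^2]$, put
\[
Q(Z)=\iint_Z\big(|\pt_sU|^2+|\tau_0(U)|^2\big)\,dz\,ds.
\]
In the new variables, $\pt_t=\lambda_n^{-2}\pt_s$, $\tau=\lambda_n^{-2}\rho^{-2}\tau_0$, and the space-time volume element is $\lambda_n^4\rho^2\,dz\,ds$. For large $n$, we have $\frac12\leq\rho^2\leq2$ on $D_{4R}$. Thus \eqref{defect} yields
\begin{equation}\label{costQ}
\mathcal C(U)\leq6\,Q\big(D_{4R}\times[0,3R^2]\big)+9R^2\lambda_n^2\Big(\|\tau(u(t_n))\|_2^2+\sup_{t\leq T_*+1}\|f_0(t)\|_2^2\Big).
\end{equation}
By \eqref{smalltension}, the last term tends to zero as $n\to\infty$ with $R$ fixed. The path has three parts.

First, for $0\leq s\leq R^2$, we put
\[
U=\Pi\big(w_n+sR^{-2}(W_n-w_n)\big)\quad\text{on }D_{4R}.
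\]
This is well-defined, because $W_n-w_n$ is uniformly small. As $n\to\infty$, it converges smoothly to $\Pi(\omega+sR^{-2}(W-\omega))$. On $D_{R/2}$, this limit is the fixed harmonic map $\omega$. On the remaining annulus, its $s$-derivative and its tension field are at most $CR^{-3}$ by \eqref{annulus}. Hence
\begin{equation}\label{part1}
\lim_{n\to\infty}Q\big(D_{4R}\times[0,R^2]\big)\leq CR^{-2}.
\end{equation}
For $s\geq R^2$, we keep $U=W_n=v_n$ outside $D_R$. Again by \eqref{annulus},
\begin{equation}\label{frozen}
\lim_{n\to\infty}Q\big((D_{4R}\setminus D_R)\times[R^2,3R^2]\big)\leq CR^{-2}.
\end{equation}

Next, for $R^2\leq s\leq2R^2$, we put $U=\Omega_{m(s),R}$ on $D_R$, where $m$ is affine with $m(R^2)=1$ and $m(2R^2)=\mu'$. Since $|m'|\leq R^{-2}$, Lemma \ref{truncated} gives
\begin{equation}\label{part2}
Q\big(D_R\times[R^2,2R^2]\big)\leq\frac C{R^2}\int_0^1\log\frac Rm\,dm+\frac C{R^2}\leq C\frac{\log R}{R^2}.
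\end{equation}
This bound does not depend on $\mu'$.

Last, for $2R^2\leq s\leq3R^2$, we put $U=\Omega_{\mu',\ell(s)}$ on $D_R$, where $\ell$ is affine with $\ell(2R^2)=R$ and $\ell(3R^2)=r'$. By Lemma \ref{truncated},
\begin{equation}\label{part3}
Q\big(D_R\times[2R^2,3R^2]\big)\leq C(\mu')^2\big((r')^{-2}+R^2(r')^{-4}\big).
\end{equation}

The quantities in \eqref{drop}, \eqref{part1}, \eqref{frozen} and the last term of \eqref{costQ} do not involve $r'$ or $\mu'$. So we can fix $R$ and then $n$ such that $E(v_n)\leq E(u(t_n))-\ve_N/2$, and such that all contributions to \eqref{costQ} other than \eqref{part3} add up to less than $\ve/2$, for all $r'$ and $\mu'$. For each $r'$, the remaining contribution is less than $\ve/2$ when $\mu'$ is small. We now take
\[
t_-=t_n,\qquad t_+=t_n+3R^2\lambda_n^2,\qquad v_+=v_n,\qquad r_0=R\lambda_n,
\]
and return to the coordinate $x-x_n$, in which $r=\lambda_nr'$ and $\mu=\lambda_n\mu'$.
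\end{proof}

\section{Existence results}
We now show that the infimum of the cost is zero for every initial map.

\begin{thm}\label{zerocost}
Suppose $N$ satisfies {\rm (M)}. Let $f_0$ be a smooth field on $M\times[0,\infty)$ and $0\leq t_0<T<\infty$. For every smooth map $w:M\to N$ and every $\ve>0$, there is a path on $[t_0,T]$ which starts at $w$ and has cost less than $\ve$.
\end{thm}

\subsection{Making room for a bubble}
To carry a truncated bubble along a path, we need the path to be constant in space on a small disc.

\begin{lem}\label{flatten}
Let $v$ be a path on $[a,b]$, and let $z$ be an isothermal coordinate centered at $x_0$. Put $p(t)=v(x_0,t)$, and suppose $v(\cdot,a)$ is constant near $x_0$. Then for small $\delta>0$, there are paths $v_\delta$ on $[a,b]$ such that
\[
v_\delta(\cdot,a)=v(\cdot,a),\qquad v_\delta(\cdot,t)=p(t)\ \text{ on }D_{\delta^2},\qquad\lim_{\delta\to0}\mathcal C(v_\delta)=\mathcal C(v).
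\]
\end{lem}
\begin{proof}
For $|z|<1$, let
\[
\eta(z)=\chi\Big(\frac{\log|z|}{2\log\delta}\Big).
\]
Then $\eta=0$ for $|z|\leq\delta^2$, $\eta=1$ for $|z|\geq\delta$, and
\[
|\nabla\eta|\leq\frac C{|z|\,|\log\delta|},\qquad|\nabla^2\eta|\leq\frac C{|z|^2|\log\delta|}.
\]
Put $v_\delta=\Pi(p+\eta(v-p))$ on $D_\delta$ and $v_\delta=v$ elsewhere. Since $|v-p|\leq C|z|$, with $C$ depending on $v$, this is a path for small $\delta$, and it has the first two properties. On $D_\delta$, we have
\[
|\pt_tv_\delta|+|\nabla v_\delta|\leq C,\qquad|\nabla^2v_\delta|\leq C+\frac C{|z|\,|\log\delta|}\mathbf 1_{\{|z|\geq\delta^2\}}.
\]
By \eqref{defect}, it follows that, uniformly in $t$,
\[
\int_{D_\delta}\big(|\mathcal R(v_\delta)|^2+|\mathcal R(v)|^2\big)\leq C\delta^2+\frac C{|\log\delta|^2}\int_{\delta^2}^\delta\frac{dr}r=C\delta^2+\frac C{|\log\delta|}.
\]
The two defects agree outside $D_\delta$, so the costs converge.
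\end{proof}

\subsection{Induction on the energy}
\begin{proof}[Proof of Theorem \ref{zerocost}]
Fix $T$ and $f_0$, and define
\[
\Phi(t,w)=E(w)+\kappa\int_t^T\|f_0\|_2^2\,dt',\qquad0\leq t\leq T.
\]
By \eqref{energy}, $\Phi$ does not increase along smooth solutions with field $f_0$. We prove by induction on $k$ that the theorem holds for all $\ve>0$ and all $(t_0,w)$ with $\Phi(t_0,w)<k\ve_N/2$. For $k=0$, there is no such pair.

Let $k\geq1$, and let $u$ be the maximal smooth solution with field $f_0$ and $u(t_0)=w$. If it exists on $[t_0,T]$, it is a path of cost zero. Otherwise it blows up at some $T_*\leq T$. We apply Theorem \ref{surgery} with $\ve/2$ in place of $\ve$, and obtain $t_-$, $t_+$, $\omega$, $v_+$ and a disc $D_{r_0}$ with center $x_0$. If $t_+\geq T$, we follow $u$ up to $t_-$ and then any path given by Theorem \ref{surgery}(2) up to $T$.

So assume $t_+<T$. By Theorem \ref{surgery}(1),
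\[
\Phi(t_+,v_+)\leq\Phi(t_-,u(t_-))-\frac{\ve_N}2\leq\Phi(t_0,w)-\frac{\ve_N}2<(k-1)\frac{\ve_N}2.
\]
The induction hypothesis gives a path $v$ on $[t_+,T]$ which starts at $v_+$ and has $\mathcal C(v)<\ve/4$. By Lemma \ref{flatten}, we may assume in addition that
\[
v(\cdot,t)=p(t)\quad\text{on }D_{r_1},\qquad t_+\leq t\leq T,
\]
for some $r_1\in(0,r_0]$ and a piecewise smooth curve $p$. Note that $p(t_+)=\omega(\infty)$.

Applying (M) successively on the intervals where $p$ is smooth, we get a continuous, piecewise smooth family of harmonic spheres with $\omega_{t_+}=\omega$ and $\omega_t(\infty)=p(t)$. For $r<r_1$ and small $\mu$, define
\[
V(\cdot,t)=v(\cdot,t)\#\Omega^t_{\mu,r},\qquad t_+\leq t\leq T.
\]
This is a path starting at $v_+\#\Omega_{\mu,r}$. Outside $D_r$, its defect is that of $v$. On $D_r$, we use \eqref{defect} and Lemma \ref{truncated}. We obtain
\[
\mathcal C(V)\leq\mathcal C(v)+C\Big(r^2+\frac{\mu^2}{r^4}\Big),
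\]
where $C$ does not depend on $r$ or $\mu$. Choose $r$ and then $\mu$ so small that $\mathcal C(V)<\ve/2$ and Theorem \ref{surgery}(2) applies. We concatenate $u$ on $[t_0,t_-]$, the path of Theorem \ref{surgery}(2) on $[t_-,t_+]$, and $V$ on $[t_+,T]$. The result starts at $w$ and has cost less than $\ve$.
\end{proof}

\subsection{Generic regularity}
\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal G_T$ be the union of the open sets \eqref{close}, over all paths $v$ on $[0,T]$ and all smooth fields $f_0$. It is open, and (1) follows from Theorem \ref{stable} and Lemma \ref{unique}.

Let $u_0$ and $f_0$ be smooth and $\ve>0$. By Theorem \ref{zerocost}, there is a path $v$ with $v(0)=u_0$ and $\mathcal C(v)<\ve^2$. For $g=f_0+\mathcal R(v)$, we have $(u_0,g)\in\mathcal G_T$ and $\|g-f_0\|_{L^2}<\ve$. Smooth fields are dense in $L^2$, so (2) holds. Smooth maps are dense in $H^1(M,N)$, so (2) implies that $\mathcal G_T$ is dense.
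\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
For each integer $k\geq1$, consider the fields $f\in L^2(M\times(0,\infty))$ whose restriction to $(0,k)$ satisfies $(u_0,f)\in\mathcal G_k$. They form an open and dense set by Theorem \ref{main}(2). The intersection of these sets is residual. For a field in it, the solutions on the intervals $[0,k]$ fit together by Lemma \ref{unique}. This proves (1).

For (2), suppose that $f$ and a smooth solution $u$ have been defined up to an integer time $k\geq0$. The set $f_0+C_c^\infty(M\times(k,k+1))$ is dense in $L^2(M\times(k,k+1))$. By Theorem \ref{main}, applied with the initial map $u(k)$, it contains a field within $2^{-k-1}\ve$ of $f_0$ whose solution is smooth on $M\times[k,k+1]$. Continuing in this way, we get a smooth field $f$ on $M\times[0,\infty)$ with $\|f-f_0\|_{L^2}<\ve$. At an integer time, the one-sided time derivatives of $u$ of all orders are determined by the equation, so they agree. Thus $u$ is smooth on $M\times[0,\infty)$.
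\end{proof}

\section{Singularities which cannot be prevented}
In this section, we prove Theorem \ref{negative}. We use the following result of Qing-Tian \cite{QT}; see also \cite[Section 1]{To}.

\begin{thm}\label{noneck}
Let $w_k:S^2\to N$ be smooth maps with bounded energy and $\|\tau(w_k)\|_2\to0$. After passing to a subsequence, there is a smooth harmonic map $w_\infty$ such that every point of $S^2$ lies in an isothermal coordinate disc on which $w_k-W_k\to0$ uniformly, where
\[
W_k(z)=w_\infty(z)+\sum_{j=1}^m\Big(\omega_j\Big(\frac{z-a_k^j}{\lambda_k^j}\Big)-\omega_j(\infty)\Big).
\]
Here $m\geq0$, the harmonic spheres $\omega_j$, the points $a_k^j$ and the scales $\lambda_k^j>0$ depend on the disc.
\end{thm}

\begin{lem}\label{diameter}
Let $\hat N\to N$ be a Riemannian covering. Along the subsequence in Theorem \ref{noneck}, the lifts of $w_k$ to $\hat N$ have images of bounded diameter.
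\end{lem}
\begin{proof}
Finitely many of the coordinate discs cover $S^2$, so it suffices to consider one of them. By \eqref{decay}, the image under $W_k$ of a straight segment in the disc has length at most $C$, independently of $k$ and of the segment. For large $k$, the map $\Pi\circ W_k$ is defined, satisfies a length bound of the same kind, and is uniformly close to $w_k$. It is then joined to $w_k$ by a homotopy along short geodesics. Lifting this homotopy, we see that a lift of $w_k$ is uniformly close to a lift of $\Pi\circ W_k$. The image of the latter has bounded diameter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
Let $\hat N$ be the infinite cyclic cover which unwraps the circle of the first summand, and let $\theta$ generate its deck group. Then $\hat N$ is $S^2\times\R$ with one summand $S^2\times S^1$ attached for each integer. In one of these summands, take a sphere $S^2\times\{\ast\}$ and a circle $\gamma=\{\ast\}\times S^1$, both disjoint from the ball removed in the connected sum. Parametrize the sphere by a smooth map $\sigma:S^2\to\hat N$ of degree one which is constant near $\infty$. The intersection number modulo two of $\theta^i\sigma$ and $\theta^j\gamma$ is $1$ for $i=j$ and $0$ otherwise.

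For $k\geq1$, choose a smooth curve $c_k:[0,1]\to\hat N$ from $\sigma(\infty)$ to $\theta^k\sigma(\infty)$ which is constant near its ends. Regard $S^2$ conformally as two hemispheres joined by a cylinder $[0,\ell]\times S^1$. Define $\hat u_0^k$ to be $c_k(s/\ell)$ on the cylinder, and to be $\sigma$ and $\theta^k\sigma$, conformally rescaled, on the two hemispheres. The energy on the cylinder is $\frac\pi\ell\int_0^1|c_k'|^2$. Taking $\ell$ large in terms of $k$, we get
\[
E(\hat u_0^k)\leq E_0:=2E(\sigma)+1.
\]
Every map homotopic to $\hat u_0^k$ meets both $\gamma$ and $\theta^k\gamma$. So its image has diameter at least ${\rm dist}(\gamma,\theta^k\gamma)$, which tends to infinity with $k$. Let $u_0^k$ be the projection of $\hat u_0^k$ to $N$.

Suppose the theorem fails for some $\Lambda$. Then for every $k$, there is a strong solution $u_k$ on $[0,k]$ with initial value $u_0^k$ and a field of norm at most $\Lambda$. By \eqref{energy}, there is a time $t_k$ with $u_k(t_k)\in H^2$ and
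\[
E(u_k(t_k))\leq E_0+\frac{\Lambda^2}2,\qquad\|\tau(u_k(t_k))\|_2^2\leq\frac{2E_0+\Lambda^2}k.
\]
The curve $t\mapsto u_k(t)$ is continuous in $H^1(S^2,N)$. Mollifying it in space at a small fixed scale and applying $\Pi$ gives a continuous homotopy \cite{ScU,BN}. Hence the continuous map $u_k(t_k)$ is homotopic to $u_0^k$.

Approximating $u_k(t_k)$ in $H^2$, we obtain smooth maps $w_k$ homotopic to $u_0^k$, with bounded energy and $\|\tau(w_k)\|_2\to0$. Each $w_k$ has a lift homotopic to $\hat u_0^k$, and the diameters of the images of these lifts tend to infinity. This contradicts Lemma \ref{diameter}.
\end{proof}

\end{document}
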